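\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sTor}{\mathcal{T}or}

\title[Kuznetsov's conjecture via the covering involution]{Kuznetsov's Fano threefold conjecture via the graph of the covering involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
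Lin and Zhang proved that, for a smooth quartic double solid $Y$, the action of $\HH^2(\Ku(Y))$ on $\HH_{-1}(\Ku(Y))$ has a one-dimensional kernel. We reprove this by a dimension count on $Y\times Y$, where the diagonal meets the graph of the covering involution in a K3 surface. Neither matrix factorizations nor Jacobian rings are needed. The failure of Kuznetsov's Fano threefold conjecture in degree $2$ follows.
\end{abstract}

\maketitle

\section{Introduction}
The derived category of a smooth complex Fano variety $X$ often contains a natural exceptional collection of vector bundles $E_1,\ldots,E_n$. The orthogonal
$$\Ku(X)=\langle E_1,\ldots,E_n\rangle^{\perp}\subset D^b(X)$$
is the Kuznetsov component of $X$. Such components have been told apart by their moduli spaces of stable objects, by their Hodge theory, and by algebras of natural transformations. This paper concerns the third method.

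\subsection{Hochschild--Serre algebra}
A smooth and proper dg category $\cA$ with Serre functor $S$ has a \emph{Hochschild--Serre algebra} $\bigoplus_{m,n}\Hom(\Id,S^m[n])$, see \cite{BFK23,LZ23}. It contains $\HH^n(\cA)=\Hom(\Id,\Id[n])$ and $\HH_n(\cA)=\Hom(\Id,S[n])$, and its multiplication gives the map
$$\gamma\colon\HH^2(\cA)\longrightarrow\Hom(\HH_{-1}(\cA),\HH_1(\cA)),\qquad \gamma(u)(a)=a\circ u.$$
Here and below we omit shifts when composing morphisms. By naturality, $a\circ u$ also equals $(uS)\circ a$, which is how the product is written in \cite{LZ23}. For $\cA=\Ku(X)$ we denote this map by $\gamma_X$. It is a categorical version of the differential of the period map \cite{JLLZ22}.

\subsection{Kuznetsov's Fano threefold conjecture}
The following prediction about Fano threefolds of Picard rank one was made in \cite[Conjecture 3.7]{Kuz09a}.

\begin{conj}\label{conj}
For $1\le d\le5$, the moduli of threefolds $Y$ of index $2$ and degree $d$ and the moduli of threefolds $X$ of index $1$ and degree $4d+2$ are both dominated by a correspondence along which $\Ku(Y)\simeq\Ku(X)$.
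\end{conj}

Kuznetsov established the cases $d\geq3$. When $d=2$, the threefold $Y$ is a quartic double solid and $X$ is a Gushel--Mukai threefold. This case was disproved by Zhang \cite{Zha20} using Bridgeland moduli spaces, by Bayer and Perry \cite{BP23} using K3 categories, and then by Lin and Zhang \cite{LZ23} using the map $\gamma$.

\subsection{Main Results}
We give a new proof of the main theorem of \cite{LZ23}.

\begin{thm}\label{thm_intro}
For every smooth quartic double solid $Y$, we have $\dim\ker\gamma_Y=1$.
\end{thm}

\begin{cor}\label{cor_intro}
No smooth quartic double solid has its Kuznetsov component equivalent to that of a smooth Gushel--Mukai threefold. Hence Conjecture~\ref{conj} is false for $d=2$.
\end{cor}

We know of two earlier proofs of Theorem~\ref{thm_intro}. Both replace $\Ku(Y)$ by a category of graded matrix factorizations, using the dg version of Orlov's theorem. Both then apply the formula of Ballard, Favero and Katzarkov \cite{BFK14} to split $\HH^2$ into a piece of a Jacobian ring and a line, and use Macaulay's duality theorem to see that $\gamma_Y$ is injective on the first summand. To show that the line acts by zero, Lin and Zhang \cite{LZ23} describe how the summands in that formula multiply. Lin \cite{Lin26} instead proves that the summands are the eigenspaces of the grading shift.

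Our proof uses none of these tools. Let $\iota$ be the covering involution of $Y$. By Serre duality, $\ker\gamma_Y$ is dual to $\HH^2(\Ku(Y))/M$, where $M$ is spanned by the compositions $\Id\to\iota[1]\to\Id[2]$. The diagonal and the graph of $\iota$ meet in the ramification surface $R$, a quartic K3 surface, and both dimensions can be read off from $R$:
\begin{align*}
\dim\HH^2(\Ku(Y))&=\textstyle\sum_p h^{p,p}(R)-2=22-2,\\
\dim M&=h^0(R,\oh_R(4))-h^0(\PP^3,T_{\PP^3})=34-15.
\end{align*}
Besides Serre and Grothendieck duality and elementary sheaf cohomology, we only need the standard facts $S_{\Ku(Y)}\cong\iota[2]$ and $\HH_{-1}(\Ku(Y))\cong H^{2,1}(Y)$. The simplification concerns Theorem~\ref{thm_intro}. Corollary~\ref{cor_intro} is deduced from it essentially as in \cite{LZ23}, by quoting known results on Gushel--Mukai threefolds.

\subsection{Related work}
Several ingredients are borrowed. Computing Hochschild cohomology from a resolution of the projection kernel is Kuznetsov's method \cite{Kuz09b,Kuz15}, and the value $\dim\HH^2(\Ku(Y))=20$ is known \cite{Kuz09b,LZ23}. Our derivation of it from $R$ is in the spirit of the comparisons with Calabi--Yau covers in \cite{KP18,Per21}. The sequence \eqref{eq_Z} below is the one behind the computation of the Serre functor in \cite{IK15,Kuz19}, and Lemma~\ref{lem_local} is a case of the excess intersection formula of \cite[Appendix A]{CKS03}. Huybrechts and Rennemo \cite{HR19} produced natural transformations on Kuznetsov components of hypersurfaces from polynomials, working with Fourier--Mukai kernels. Lemma~\ref{lem_duality} imitates the classical description of the codifferential of a period map as a multiplication map.

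\subsection{Organization of the paper}
Section~\ref{sec_functors} contains three lemmas on endofunctors of $\Ku(Y)$ and their kernels. Theorem~\ref{thm_intro} and Corollary~\ref{cor_intro} are proved in Section~\ref{sec_proof}.

\section{Endofunctors of the Kuznetsov component}\label{sec_functors}
Let $\pi\colon Y\to\PP^3$ be the double cover $y^2=f$ branched along a smooth quartic $\{f=0\}$, and let $R=\{y=0\}\subset Y$. Put $V=H^0(\PP^3,\oh(1))=H^0(Y,\oh_Y(1))$. A \emph{form} of degree $k$ is an element of $\mathrm{Sym}^kV$. We recall the classical facts
$$\omega_Y\cong\oh_Y(-2),\quad \pi_*\oh_Y\cong\oh\oplus\oh(-2),\quad H^0(Y,T_Y)=0,\quad h^{2,1}(Y)=10.$$

All functors are dg functors, and morphisms between them are taken in the derived category of bimodules. The category $\cA=\Ku(Y)=\langle\oh_Y,\oh_Y(1)\rangle^\perp$ is smooth and proper. It is preserved by $\iota$, and its Serre functor is $S\cong\iota[2]$ by \cite{IK15,Kuz19}. Therefore
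$$\HH_{-1}(\cA)=\Ext^1(\Id,\iota),\qquad \HH_1(\cA)=\Ext^3(\Id,\iota).$$
Hochschild homology is additive, and exceptional objects contribute only in degree zero \cite{Kuz09b}. Hence $\HH_{-1}(\cA)\cong\HH_{-1}(Y)\cong H^{2,1}(Y)$ has dimension $10$.

\begin{lem}\label{lem_duality}
Let $M\subset\HH^2(\cA)$ be the span of all $b\circ a$ with $a\in\Ext^1(\Id,\iota)$ and $b\in\Ext^1(\iota,\Id)$. Then
$$\HH^n(\cA)\cong\HH^{4-n}(\cA)^\vee\quad\text{and}\quad\ker\gamma_Y\cong(\HH^2(\cA)/M)^\vee.$$
\end{lem}

\begin{proof}
The category of endofunctors of $\cA$ has Serre functor $F\mapsto SFS$. This is Serre duality \cite[Theorem 4.2]{Shk07} for the smooth and proper category $\cA^{\mathrm{op}}\otimes\cA$. It sends $\Id$ to $\Id[4]$, so there is a functional $t\colon\HH^4(\cA)\to\CC$ such that the pairing
$$\Ext^{4-n}(F,\Id)\times\Ext^n(\Id,F)\to\CC,\qquad(b,c)\mapsto t(b\circ c)$$
is perfect for all $F$ and $n$. Taking $F=\Id$ gives the first claim.

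Taking $F=\iota$ and $n=3$ shows that $u\in\HH^2(\cA)$ satisfies $a\circ u=0$ for all $a$ if and only if $t(b\circ a\circ u)=0$ for all $a$ and $b$. So $\ker\gamma_Y$ is the annihilator of $M$ under the perfect pairing on $\HH^2(\cA)$.
\end{proof}

We identify endofunctors of $D^b(Y)$ with their kernels in $D^b(Y\times Y)$ \cite{Toe07}, the first factor being the source, and write $K(k)=K\otimes\oh(0,k)$. The kernels of $\Id$ and $\iota$ are $\oh_\Delta$ and $\oh_\Gamma$, where $\Delta$ is the diagonal and $\Gamma$ is the graph of $\iota$. Each $G\in\{\Delta,\Gamma\}$ is a copy of $Y$ with normal bundle $T_Y$, so Grothendieck duality gives a natural isomorphism
\begin{equation}\label{eq_duality}
R\sHom(\oh_G,K)\cong\omega_G^{-1}\otimes^{\mathbb L}K[-3].
\end{equation}

We use two involutions of $Y\times Y$, and we let them act on $\oh(a,b)$ by regarding it as a pullback from $\PP^3\times\PP^3$. The involution $\tau=\iota\times\mathrm{id}$ exchanges $\Delta$ and $\Gamma$, and on functors it is precomposition with $\iota$. The involution $\sigma=\iota\times\iota$ preserves both $\Delta$ and $\Gamma$.

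Let $i\colon\cA\to D^b(Y)$ be the inclusion and $i^*$ its left adjoint. The exact functor $\rho(K)=i^*Ki$ takes kernels to endofunctors of $\cA$. We have $\rho(\oh_\Delta)=\Id$ and $\rho(\oh_\Gamma)=\iota$. Since $S^{-1}=i^*S_Y^{-1}i$ by adjunction, we also have
\begin{equation}\label{eq_shift}
\rho(\oh_\Gamma(2))\cong S^{-1}\iota[3]\cong\Id[1].
\end{equation}

\begin{lem}\label{lem_restriction}
There is a $\sigma$-equivariant morphism of complexes $Q\to\oh_\Delta$ which induces, for every kernel $K$, a long exact sequence
\begin{equation}\label{eq_les}
\cdots\to\Ext^n(K,Q)\to\Ext^n(K,\oh_\Delta)\xrightarrow{\rho}\Ext^n(\rho(K),\Id)\to\Ext^{n+1}(K,Q)\to\cdots
\end{equation}
and which has the following properties.
\begin{itemize}
\item[(a)] $\Ext^1(\oh_\Gamma,Q)=0$.
\item[(b)] $\Ext^n(\oh_\Gamma(2),Q)$ is $\CC^2$ for $n=3$ and zero otherwise.
\item[(c)] $\sigma$ acts by $-1$ on $\Ext^2(\oh_\Delta,Q)$.
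\end{itemize}
\end{lem}

\begin{proof}
The projection $ii^*$ is the left mutation through $\oh_Y(1)$ followed by the left mutation through $\oh_Y$. These have kernels $[\oh(-1,1)\to\oh_\Delta]$ and $[\oh\to\oh_\Delta]$. Composing them gives a triangle $Q\to\oh_\Delta\to ii^*$, where
$$Q=[\,V\otimes\oh(-1,0)\longrightarrow\oh\oplus\oh(-1,1)\,]$$
sits in degrees $-1$ and $0$. Up to sign, the differential multiplies by linear forms on the first and on the second factor, and the map to $\oh_\Delta$ is restriction. These maps are $\sigma$-equivariant. Applying $\Hom(K,-)$ to the triangle and using the adjunction $\Ext^n(K,ii^*)=\Ext^n(i^*Ki,\Id)$ gives \eqref{eq_les}.

By \eqref{eq_duality},
$$\Ext^n(\oh_G(k),\oh(a,b))\cong H^{n-3}(Y,\omega_Y^{-1}(a+b-k)).$$
This vanishes for $n\le2$, which proves (a). Claim (b) follows from $H^\bullet(Y,\oh_Y(-1))=0$ and $H^\bullet(Y,\oh_Y)=\CC$. The vanishing for $n=2$ also gives an equivariant inclusion
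$$\Ext^2(\oh_\Delta,Q)\subset\Ext^3(\oh_\Delta,V\otimes\oh(-1,0))=V\otimes H^0(Y,\omega_Y^{-1}(-1)).$$
The Jacobian determinant of $\pi$ identifies $\omega_Y^{-1}$ equivariantly with the sheaf of sections of $\pi^*\omega_{\PP^3}^{-1}=\oh_Y(4)$ vanishing on $R$. Thus $H^0(Y,\omega_Y^{-1}(-1))=yV$, on which $\iota$ acts by $-1$. This proves (c).
\end{proof}

\begin{lem}\label{lem_local}
We have $\sExt^q(\oh_\Gamma,\oh_\Delta)\cong\Omega_R^{3-q}(2)$, where $R$ is identified with $\Delta\cap\Gamma$. Consequently:
\begin{itemize}
\item[(a)] $\Ext^n(\oh_\Gamma(2),\oh_\Delta)$ vanishes for even $n$ and has dimension $22$ for $n=3$.
\item[(b)] There are isomorphisms, compatible with multiplication by forms,
$$\Ext^1(\oh_\Gamma,\oh_\Delta(k-2))\cong H^0(R,\oh_R(k))\cong\Ext^1(\oh_\Delta,\oh_\Gamma(k-2)).$$
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq_duality}, the first claim says that $\sTor_j(\oh_\Gamma,\oh_\Delta)\cong\Omega_R^j$. At a point of $R$ choose local parameters $v,w,y$ on $Y$ with $\iota(v,w,y)=(v,w,-y)$. The equations $v_1-v_2$, $w_1-w_2$, $y_1+y_2$ of $\Gamma$ restrict to $0,0,2y$ on $\Delta$. Their Koszul complex shows that the algebra $\sTor_\bullet$ is the exterior algebra over $\sTor_0=\oh_R$ on
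$$\sTor_1=(I_\Gamma\cap I_\Delta)/I_\Gamma I_\Delta,$$
and that $\sTor_1$ has local basis $v_1-v_2$, $w_1-w_2$. The natural map $I_\Delta\to\Omega^1_Y\to\Omega^1_R$ sends this basis to $dv,dw$, so it induces a global isomorphism $\sTor_1\cong\Omega^1_R$.

In the local-to-global spectral sequence for $\Ext^\bullet(\oh_\Gamma(2),\oh_\Delta)$, the group $H^p(R,\Omega_R^j)$ has total degree $p-j+3$. As $R$ is a K3 surface, all nonzero terms have odd total degree, so the sequence degenerates. In degree $3$ the dimension is $1+20+1$. This proves (a).

The first isomorphism in (b) holds because $\sHom(\oh_\Gamma,\oh_\Delta)=0$ and $\sExt^1(\oh_\Gamma,\oh_\Delta)\cong\Omega^2_R(2)\cong\oh_R(2)$. The second follows by applying $\tau$.
\end{proof}

\section{Quartic double solids and Gushel--Mukai threefolds}\label{sec_proof}

\begin{thm}\label{thm_main}
For every smooth quartic double solid $Y$, the space $\HH^2(\Ku(Y))$ has dimension $20$ and the map
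$$\gamma_Y\colon\HH^2(\Ku(Y))\longrightarrow\Hom(\HH_{-1}(\Ku(Y)),\HH_1(\Ku(Y)))$$
has rank $19$. In particular, $\dim\ker\gamma_Y=1$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem_duality}, it suffices to show that $\dim\HH^2(\cA)=20$ and $\dim M=19$.

\smallskip
\emph{Step 1: $\dim\HH^2(\cA)=20$.} Take $K=\oh_\Gamma(2)$ in \eqref{eq_les}, so that $\Ext^n(\rho(K),\Id)=\HH^{n-1}(\cA)$ by \eqref{eq_shift}. Lemmas~\ref{lem_restriction}(b) and \ref{lem_local}(a) give $\HH^3(\cA)=0$ and an exact sequence
$$0\to\HH^1(\cA)\to\CC^2\to\CC^{22}\to\HH^2(\cA)\to0.$$
By Lemma~\ref{lem_duality}, $\HH^1(\cA)\cong\HH^3(\cA)^\vee=0$, and the claim follows.

\smallskip
\emph{Step 2: $M=\rho(W)$, where $W\subset\Ext^2(\oh_\Delta,\oh_\Delta)$ is the span of the compositions $\oh_\Delta\to\oh_\Gamma[1]\to\oh_\Delta[2]$.} Consider the maps
$$\rho\colon\Ext^1(\oh_\Gamma,\oh_\Delta)\to\Ext^1(\iota,\Id),\qquad\rho\colon\Ext^1(\oh_\Delta,\oh_\Gamma)\to\Ext^1(\Id,\iota).$$
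Precomposition with $\iota$ identifies one with the other. The first is injective by \eqref{eq_les} and Lemma~\ref{lem_restriction}(a). The second has source $H^0(R,\oh_R(2))$ and target $\HH_{-1}(\cA)$, both of dimension $10$. So both maps are bijective. Since $\rho$ is a functor, $M=\rho(W)$.

\smallskip
\emph{Step 3: $\dim W=19$.} On $Z=Y\times_{\PP^3}Y=\Delta\cup\Gamma$, multiplication by $y_1-y_2$ gives an exact sequence
\begin{equation}\label{eq_Z}
0\to\oh_\Gamma(-2)\to\oh_Z\to\oh_\Delta\to0.
\end{equation}
It does not split, because the local ring of $Z$ at a point of $R$ is an indecomposable module. So its class $\epsilon\in\Ext^1(\oh_\Delta,\oh_\Gamma(-2))$ is nonzero, and so is $\epsilon'=\tau^*\epsilon\in\Ext^1(\oh_\Gamma,\oh_\Delta(-2))$. Under Lemma~\ref{lem_local}(b), both classes are nonzero constant functions on $R$. Every section of $\oh_R(k)$ is the restriction of a form, so
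$$\Ext^1(\oh_\Delta,\oh_\Gamma(k-2))=\mathrm{Sym}^kV\cdot\epsilon,\qquad\Ext^1(\oh_\Gamma,\oh_\Delta(k-2))=\mathrm{Sym}^kV\cdot\epsilon'.$$
Hence $W$ is spanned by the classes
\begin{equation}\label{eq_products}
(q'\epsilon')\circ(q\epsilon)=(qq'\epsilon')\circ\epsilon,\qquad q,q'\in\mathrm{Sym}^2V.
\end{equation}
Products of quadrics span all quartics, so the classes $qq'\epsilon'$ span $\Ext^1(\oh_\Gamma(-2),\oh_\Delta)$. Thus $W$ is the image of the connecting map obtained by applying $\Hom(-,\oh_\Delta)$ to \eqref{eq_Z}, and we have an exact sequence
$$\Ext^1(\oh_\Delta,\oh_\Delta)\to\Ext^1(\oh_Z,\oh_\Delta)\to\Ext^1(\oh_\Gamma(-2),\oh_\Delta)\xrightarrow{\ \circ\,\epsilon\ }W\to0.$$

Since $H^1(\oh_Y)=H^2(\oh_Y)=0$, the first two terms are the global sections of the corresponding sheaves $\sExt^1$. These sheaves are the normal bundles of $\Delta$ and of $Z$ in $Y\times Y$, restricted to $\Delta$. The first is $T_Y$. The second is $\pi^*T_{\PP^3}$, because $Z$ is the preimage of the diagonal of $\PP^3$ under the flat map $\pi\times\pi$. As $H^0(Y,T_Y)=0$, the sequence becomes
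$$0\to H^0(Y,\pi^*T_{\PP^3})\to H^0(R,\oh_R(4))\to W\to0.$$
The first term has dimension $h^0(T_{\PP^3})+h^0(T_{\PP^3}(-2))=15$, and the second has dimension $35-1=34$. So $\dim W=19$.

\smallskip
\emph{Step 4: $\rho$ is injective on $W$.} The class $\epsilon$ spans a one-dimensional representation of $\sigma$, so $\sigma$ acts on it by a sign. It acts on $\epsilon'$ by the same sign, since $\sigma$ commutes with $\tau$. Forms are $\sigma$-invariant, so \eqref{eq_products} shows that $\sigma$ acts trivially on $W$. By \eqref{eq_les} and Lemma~\ref{lem_restriction}(c), it acts by $-1$ on the kernel of $\rho\colon\Ext^2(\oh_\Delta,\oh_\Delta)\to\HH^2(\cA)$. Hence $W\cap\ker\rho=0$, and $\dim M=19$.
\end{proof}

For Gushel--Mukai threefolds we only need a lower bound on the rank of $\gamma$. It is contained in \cite{JLLZ22} in the ordinary case and in \cite{LZ23} in the special case. We recall how it follows from published results.

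\begin{lem}\label{lem_GM}
For every smooth Gushel--Mukai threefold $X$, the rank of $\gamma_X$ is at least $20$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{JLLZ22}, the differential of the period map
$$H^1(X,T_X)\to\Hom(H^{2,1}(X),H^{1,2}(X))$$
factors through $\gamma_X$. If $X$ is ordinary, then $h^1(X,T_X)=22$ and this differential has a two-dimensional kernel \cite[Theorem 7.1]{DIM12}, so its rank is $20$. If $X$ is special, then $\Ku(X)$ is equivalent, by a Fourier--Mukai functor, to the Kuznetsov component of an ordinary Gushel--Mukai threefold, by \cite[Lemma 3.8]{KP18} and \cite[Theorem 1.6]{KP23}. The rank of $\gamma$ depends only on the dg category, so the bound holds in this case too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_intro}]
Let $Y$ be a smooth quartic double solid and $X$ a smooth Gushel--Mukai threefold. By \cite{LPZ22}, every exact $\CC$-linear equivalence $\Ku(Y)\simeq\Ku(X)$ is of Fourier--Mukai type, and so lifts to the dg enhancements. It would force $\gamma_Y$ and $\gamma_X$ to have the same rank, contrary to Theorem~\ref{thm_main} and Lemma~\ref{lem_GM}.
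\end{proof}

\begin{rem}
Lemma~\ref{lem_duality} gives $\operatorname{rank}\gamma_Y=\dim M$, so Steps 2 and 3 alone show that $\operatorname{rank}\gamma_Y\le19$. This is all that Corollary~\ref{cor_intro} requires.
\end{rem}

{\small
\begin{thebibliography}{JLLZ22}

\bibitem[BFK14]{BFK14}
M.~Ballard, D.~Favero, and L.~Katzarkov.
A category of kernels for equivariant factorizations and its implications for Hodge theory.
{\em Publ. Math. IH\'ES}, 120:1--111, 2014.

\bibitem[BFK23]{BFK23}
P.~Belmans, L.~Fu, and A.~Krug.
Hochschild cohomology of Hilbert schemes of points on surfaces.
arXiv:2309.06244, 2023.

\bibitem[BP23]{BP23}
A.~Bayer and A.~Perry.
Kuznetsov's Fano threefold conjecture via K3 categories and enhanced group actions.
{\em J. Reine Angew. Math.}, 800:107--153, 2023.

\bibitem[CKS03]{CKS03}
A.~C\u{a}ld\u{a}raru, S.~Katz, and E.~Sharpe.
D-branes, B fields, and Ext groups.
{\em Adv. Theor. Math. Phys.}, 7, 2003.

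\bibitem[DIM12]{DIM12}
O.~Debarre, A.~Iliev, and L.~Manivel.
On the period map for prime Fano threefolds of degree 10.
{\em J. Algebraic Geom.}, 21, 2012. Numbering as in arXiv:0812.3670.

\bibitem[HR19]{HR19}
D.~Huybrechts and J.~Rennemo.
Hochschild cohomology versus the Jacobian ring, and the Torelli theorem for cubic fourfolds.
{\em Algebr. Geom.}, 6, 2019.

\bibitem[IK15]{IK15}
C.~Ingalls and A.~Kuznetsov.
On nodal Enriques surfaces and quartic double solids.
{\em Math. Ann.}, 361, 2015.

\bibitem[JLLZ22]{JLLZ22}
A.~Jacovskis, X.~Lin, Z.~Liu, and S.~Zhang.
Infinitesimal categorical Torelli theorems for Fano threefolds.
arXiv:2203.08187, 2022.

\bibitem[KP18]{KP18}
A.~Kuznetsov and A.~Perry.
Derived categories of Gushel--Mukai varieties.
{\em Compos. Math.}, 154(7):1362--1406, 2018.

\bibitem[KP23]{KP23}
A.~Kuznetsov and A.~Perry.
Categorical cones and quadratic homological projective duality.
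{\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 56, 2023.

\bibitem[Kuz09a]{Kuz09a}
A.~Kuznetsov.
Derived categories of Fano threefolds.
{\em Proc. Steklov Inst. Math.}, 264:110--122, 2009.

\bibitem[Kuz09b]{Kuz09b}
A.~Kuznetsov.
Hochschild homology and semiorthogonal decompositions.
arXiv:0904.4330, 2009.

\bibitem[Kuz15]{Kuz15}
A.~Kuznetsov.
Height of exceptional collections and Hochschild cohomology of quasiphantom categories.
{\em J. Reine Angew. Math.}, 708, 2015.

\bibitem[Kuz19]{Kuz19}
A.~Kuznetsov.
Calabi--Yau and fractional Calabi--Yau categories.
{\em J. Reine Angew. Math.}, 753, 2019.

\bibitem[Lin26]{Lin26}
X.~Lin.
Group action of Hochschild-Serre algebra and categorical reconstruction.
arXiv:2609.07562, 2026.

\bibitem[LPZ22]{LPZ22}
C.~Li, L.~Pertusi, and X.~Zhao.
Derived categories of hearts on Kuznetsov components.
arXiv:2203.13864, 2022.

\bibitem[LZ23]{LZ23}
X.~Lin and S.~Zhang.
Kuznetsov's Fano threefold conjecture via Hochschild-Serre algebra.
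arXiv preprint, November 2023.

\bibitem[Per21]{Per21}
A.~Perry.
Hochschild cohomology and group actions.
{\em Math. Z.}, 297, 2021.

\bibitem[Shk07]{Shk07}
D.~Shklyarov.
On Serre duality for compact homologically smooth DG algebras.
arXiv:math/0702590, 2007.

\bibitem[To\"e07]{Toe07}
B.~To\"en.
The homotopy theory of dg-categories and derived Morita theory.
{\em Invent. Math.}, 167, 2007.

\bibitem[Zha20]{Zha20}
S.~Zhang.
Bridgeland moduli spaces for Gushel--Mukai threefolds and Kuznetsov's Fano threefold conjecture.
arXiv:2012.12193, 2020.

\end{thebibliography}
}

\end{document}
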